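\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bt}{\mathbin{\bar\otimes}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
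\title{Solitons are their own bicommutant\\ in every faithful representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the category of solitons of a conformal net is equivalent to its bicommutant in $\Bim(N)$, for every factor $N$ with separable predual and every faithful dagger tensor functor to $\Bim(N)$. We also describe all such functors. Neither finite index nor strong additivity is assumed. For chiral nets of finite index, faithfulness is automatic, so the bicommutant theorem holds with no hypothesis on the functor. Finally, we exhibit a split M\"obius covariant net whose solitons have a Drinfel'd center that is not exhausted by the representations of the net.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Henriques proved in \cite{Hen17a} that the category $T_\cA$ of solitons of a conformal net $\cA$ of finite index is a bicommutant category. His theorem concerns one particular functor $\iota:T_\cA\to\Bim(R)$, where $R$ is the algebra of a half-circle. It says that the canonical functor
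\begin{equation}\label{eq:main}
T_\cA\longrightarrow T_\cA''
\end{equation}
is an equivalence when the commutants are formed by means of $\iota$.

Bicommutant categories are meant to categorify von Neumann algebras, and a von Neumann algebra equals its bicommutant in \emph{every} faithful normal representation. The definition of a bicommutant category does not provide the analogous property: it only asks for one good representation. The purpose of this paper is to establish that property for $T_\cA$.

Throughout, Hilbert spaces are separable, and von Neumann algebras are non-zero and have separable predual. Homomorphisms between von Neumann algebras are unital and normal unless otherwise stated.

\subsection{Motivation from loop groups}

Let $\cA_{G,k}$ be the loop group net of $G=SU(n)$ at level $k\ge1$, and write $\Rep^k(\Omega G)$ for its category of solitons. This tensor category was proposed in \cite{Hen15} as the value of Chern--Simons theory on a point. From that point of view, its actions on von Neumann algebras play the role of boundary conditions. One would like the bicommutant theorem to be available for all of them, so that the category can be recovered from the commutant of any one. This is indeed the case.

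\begin{theorem}
Let $G=SU(n)$, let $N$ be a von Neumann algebra, and let $\Rep^k(\Omega G)\to\Bim(N)$ be any dagger tensor functor. Then $\Rep^k(\Omega G)$ is equivalent to its bicommutant in $\Bim(N)$.
\end{theorem}

\begin{proof}
The net $\cA_{G,k}$ is chiral and has finite index \cite{Was98,Xu00}. Apply Theorem~\ref{thm:B} below.
\end{proof}

\subsection{Solitons and their commutants}\label{sec:defs}

Our notion of conformal net (Definition~\ref{def:net}) includes the non-trivial coordinate free nets of \cite{BDH15}, which are the ones used in \cite{Hen17a}. It also includes all non-trivial diffeomorphism covariant nets in the classical sense, strongly additive or not.

We identify $\R\cup\{\infty\}$ with $S^1$ by $x\mapsto (x-i)/(x+i)$. The points $\infty$ and $0$ then correspond to $1$ and $-1$, and $(0,\infty)$ to the lower half-circle. Set
\[
L_a:=\cA(-\infty,a),\qquad M_a:=\cA(a,\infty),\qquad R:=M_0 .
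\]
A \emph{soliton} is a Hilbert space with compatible actions of the algebras $\cA(I)$, for all open intervals $I\not\ni\infty$, half-lines included. Solitons form a dagger tensor category $T_\cA$. Using the intervals $I\not\ni0$ gives a category $T_\cA^-$, and using all intervals gives $\Rep(\cA)$. The category $T_\cA$ has an absorbing object $\Omega$ (Section~\ref{sec:absorbing}).

\begin{definition}
A representation of $T_\cA$ on a von Neumann algebra $N$ is a dagger tensor functor $F:T_\cA\to\Bim(N)$. It is non-degenerate if the left and the right action of $N$ on $F(\Omega)$ are both faithful.
\end{definition}

We do not ask that $F$ be full, continuous, or bi-involutive, nor that $N$ be hyperfinite or a factor. Given $F$, we write $T_\cA'$ for the category of bimodules equipped with a unitary half-braiding with $T_\cA$, and $T_\cA''$ for the commutant of $T_\cA'$ (Section~\ref{sec:commutant}).

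Here is a supply of representations. Take any von Neumann subalgebra $D\subset\cA(0,2)$, and let
\[
N_D:=D\vee M_1\subset R.
\]
A soliton localised in $(2,\infty)$ gives an injective endomorphism of $R$ that fixes $D$ and preserves $M_1$. Intertwiners between such solitons lie in $M_2$ (see Section~\ref{sec:fusion}). Restriction to $N_D$ therefore defines a non-degenerate representation $F_D:T_\cA\to\Bim(N_D)$. The choice $D=\cA(0,2)$ gives the \emph{standard representation} $\iota:T_\cA\to\Bim(R)$.

\subsection{Main results}

\begin{maintheorem}\label{thm:A}
Let $\cA$ be a conformal net, and let $F:T_\cA\to\Bim(N)$ be a non-degenerate representation. Then:
\begin{enumerate}
\item[\rm(i)] The canonical functor $T_\cA\to T_\cA''$ is an equivalence.
\item[\rm(ii)] For some $D$, there is an isomorphism $N\bt B(\ell^2)\cong N_D$ under which $F$ becomes isomorphic to $F_D$.
\item[\rm(iii)] If $\cA$ is strongly additive, then $T_\cA'\to\Bim(N)$ is fully faithful.
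\item[\rm(iv)] For $F=\iota$, the canonical functor $T^-_\cA\to T_\cA'$ is an equivalence. The canonical functor $\Rep(\cA)\to Z(T_\cA)$ is a braided equivalence.
\end{enumerate}
\end{maintheorem}

Theorem A of \cite{Hen17a} is the case $F=\iota$, for nets that are strongly additive, split, and of finite index. For factors, our hypothesis on $F$ is also necessary:

\begin{corollary}
Let $F$ be a representation of $T_\cA$ on a factor. Then \eqref{eq:main} is an equivalence if and only if $F$ is a faithful functor.
\end{corollary}

\begin{proof}
If $F$ is faithful then $F(\Omega)\ne0$, so $F$ is non-degenerate. Conversely, $F$ is the composite of \eqref{eq:main} with the forgetful functor, and the latter is faithful.
\end{proof}

For chiral nets of finite index, the hypothesis can be dropped altogether.

\begin{maintheorem}\label{thm:B}
Let $\cA$ be a chiral conformal net of finite index. Then every representation of $T_\cA$, on any von Neumann algebra, is non-degenerate. In particular, \eqref{eq:main} is always an equivalence.
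\end{maintheorem}

The functors in (iv) can be defined without diffeomorphism covariance. They need not be equivalences in that generality.

\begin{maintheorem}\label{thm:C}
There is a M\"obius covariant net $\cB$, with positive energy, unique vacuum, and the split property, for which neither $T_\cB^-\to T_\cB'$ nor $\Rep(\cB)\to Z(T_\cB)$ is essentially surjective.
\end{maintheorem}

As an illustration of Theorem~\ref{thm:A} for a non-standard $F$, we compute in Corollary~\ref{cor:fold} the commutant and the bicommutant of the category of representations of a net.

\begin{remark}
The substance of Theorem~\ref{thm:A} is that $F$ is arbitrary. Part (iv) is included because it follows from the same argument. (Soliton categories are also described as bicommutant categories with center $\Rep(\cA)$, without mention of the index, in the abstract \cite{Niv}. See \cite{HNP24} for the surrounding programme.) When $\cA$ is as in \cite{Hen17a} and $F$ is bi-involutive, the functor \eqref{eq:main} is bi-involutive too. In that case, \cite[\S2.2]{HPT23} turns (i) and (iv) into a braided equivalence $Z(T_\cA')\cong\Rep(\cA)^{\mathrm{rev}}$.

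The idea of controlling half-braidings by an absorbing object is due to Henriques and Penneys \cite{HP17}, and the object $\Omega$ is due to Henriques \cite{Hen17a,Hen17b}. Our main new step is Proposition~\ref{prop:kappa}, which builds a left absorbing object of the \emph{commutant} out of an arbitrary $F$. The deduction of (i) from it is modelled on Morita's theorem that a generator has the double centraliser property.
\end{remark}

\begin{remark}
Two questions remain open. We do not know whether degenerate representations exist outside the setting of Theorem~\ref{thm:B}. Nor do we know whether \eqref{eq:main} can fail, for $F=\iota$, for a net that is only M\"obius covariant.
\end{remark}

\section{Commutant categories}

\subsection{Half-braidings}\label{sec:commutant}

A dagger tensor functor is a linear tensor functor that commutes with adjoints and whose structure isomorphisms are unitary. Let $F:T\to B$ be one. The \emph{commutant} $Z_B(T)$ consists of pairs $(X,e)$, where $X\in B$ and the $e_Y:X\otimes F(Y)\to F(Y)\otimes X$ are unitaries, natural in $Y\in T$, such that
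\[
e_{Y_1\otimes Y_2}=(\id\otimes e_{Y_2})(e_{Y_1}\otimes\id).
\]
Its morphisms are the morphisms of $B$ that commute with the half-braidings. We put $Z(T):=Z_T(T)$, and $T':=Z_{\Bim(N)}(T)$ when $B=\Bim(N)$. The canonical functor $T\to T''$ equips $F(Y)$ with the half-braiding whose value at $(X,e)\in T'$ is $e_Y^{-1}$. See \cite[\S2]{Hen17a} for details.

\begin{remark}\label{rem:dense}
Let $T_0\subset T$ be a full tensor subcategory such that every $Y\in T$ admits an isometry $v:Y\to Y_0$ with $Y_0\in T_0$. A half-braiding with $T_0$ extends uniquely to $T$, by $e_Y:=(F(v)^*\otimes\id)\,e_{Y_0}(\id\otimes F(v))$. Thus $Z_B(T)=Z_B(T_0)$.
\end{remark}

\subsection{Bim(\emph{N})}\label{sec:bim}

Let $\Bim(N)$ be the category of $N$-$N$-bimodules, with Connes fusion $\boxtimes$. The left and right supports $l(H)$ and $r(H)$ of a bimodule are the smallest central projections that act as the identity on the respective sides. One has
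\begin{equation}\label{eq:supports}
H\boxtimes K=0\quad\Longleftrightarrow\quad r(H)\,l(K)=0,
\end{equation}
as well as $l(H\boxtimes K)\le l(H)$ and $r(H\boxtimes K)\le r(K)$. We call $H$ \emph{faithful} if $l(H)=r(H)=1$. By \eqref{eq:supports}, a fusion of faithful bimodules is faithful.

Since $\Bim(N)\cong\Bim(N\bt B(\ell^2))$, we may assume that $N$ is properly infinite. Let $\End(N)$ be the strict tensor category of endomorphisms of $N$, with
\[
\Hom(\sigma,\tau)=\{s\in N: s\sigma(x)=\tau(x)s\ \ \forall x\in N\}.
\]
The tensor product of objects is composition, and $s\otimes t=s\,\sigma(t)$ if $s$ has source $\sigma$. We shall repeatedly use the following standard fact:
\begin{equation}\label{eq:unique}
\text{\parbox{12.5cm}{\it Two faithful representations of a von Neumann algebra that have properly infinite commutants are unitarily equivalent.}}
\end{equation}
It implies that $\sigma\mapsto{}_\sigma L^2N$ identifies $\End(N)$ with the category of bimodules with $r(H)=1$ \cite[V.B]{Con94}. Faithful bimodules correspond to injective endomorphisms.

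This identification reverses the order of tensor products. Reversing the order in all categories at once, and inverting all half-braidings, has no effect on our statements. In Sections~\ref{sec:nets} and~\ref{sec:solitons} we use the order of composition.

Let $C$ be a strict dagger tensor category with a strict dagger tensor functor $c\mapsto\hat c$ to $\End(N)$. A half-braiding on $\sigma\in\End(N)$ is a family of unitaries $e_c\in\Hom(\sigma\hat c,\hat c\sigma)$ such that
\begin{equation}\label{eq:hb}
e_{c'}\,\sigma(\hat t)=\hat t\,e_c\quad(t:c\to c'),\qquad e_{c\otimes c'}=\hat c(e_{c'})\,e_c .
\end{equation}
A morphism $(\sigma,e)\to(\sigma',e')$ is an intertwiner $s$ with $\hat c(s)e_c=e'_cs$.

Let $C_0\subset C$ be a full tensor subcategory that meets every unitary isomorphism class. Call $(\sigma,e)$ \emph{straight on $C_0$} if $e_c=1$ for all $c\in C_0$; in particular, $\sigma\hat c=\hat c\sigma$ for these $c$. We then write $(\sigma,1)$. By Remark~\ref{rem:dense},
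\begin{equation}\label{eq:straightmor}
\Hom\big((\sigma,1),(\sigma',1)\big)=\{s\in\Hom(\sigma,\sigma'):\ \hat c(s)=s\ \ \forall c\in C_0\}.
\end{equation}

\begin{lemma}\label{lem:straight}
Suppose that $k\in C$ satisfies $c\otimes k=k$ for all $c\in C_0$. Then every $(\sigma,e)$ is isomorphic, via the unitary $e_k$, to an object $(\sigma',1)$ that is straight on $C_0$ and satisfies $\sigma'(\hat t)=\hat t$ for all $t\in\End_C(k)$.
\end{lemma}

\begin{proof}
Let $w:=e_k$ and $\sigma':=\Ad(w)\sigma$. Transporting $e$ along $w:\sigma\to\sigma'$ gives $e'_c=\hat c(w)e_cw^*$. For $c\in C_0$, the second equation in \eqref{eq:hb} reads $w=e_{c\otimes k}=\hat c(w)e_c$, so $e'_c=1$. The first equation gives $w\sigma(\hat t)=\hat tw$ for $t\in\End_C(k)$.
\end{proof}

\section{Conformal nets}\label{sec:nets}

\subsection{The axioms}

An \emph{interval} is a non-empty, non-dense, connected open subset $I\subset S^1$. We write $I'$ for the interior of its complement.

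\begin{definition}\label{def:net}\rm
A \emph{conformal net} is an inclusion preserving assignment of infinite factors $\cA(I)\subset B(H_0)$ to intervals, together with a projective unitary representation $U$ of $\mathrm{Diff}_+(S^1)$ on $H_0$, subject to:
\begin{enumerate}
\item \emph{Haag duality:} $\cA(I)'=\cA(I')$.
\item \emph{Additivity:} if $I=\bigcup_k I_k$, then $\cA(I)=\bigvee_k\cA(I_k)$.
\item \emph{Covariance:} $U_\varphi\cA(I)U_\varphi^*=\cA(\varphi I)$. For $x\in\cA(I)$, the operator $U_\varphi xU_\varphi^*$ depends weakly continuously on $\varphi$, and equals $x$ if $\varphi|_I=\id$.
\end{enumerate}
\end{definition}

An orientation preserving diffeomorphism $\varphi:\bar I\to\bar J$ between closed arcs extends to $S^1$. It induces an isomorphism $\alpha_\varphi:\cA(I)\to\cA(J)$ that does not depend on the extension. If $\varphi\in\mathrm{Diff}_+(S^1)$ is supported in $I$, then $U_\varphi\in\cA(I)$ by Haag duality. The first two axioms also give
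\begin{equation}\label{eq:cap}
\bigcap_{c<a}M_c=M_a,\qquad \bigcap_{b>a}\cA(c,b)=\cA(c,a).
\end{equation}
The axioms are preserved under passage to the mirror net $I\mapsto\cA(-I)$.

The net is \emph{strongly additive} if $\cA(I)$ is generated by the algebras of the two components of $I\setminus\{p\}$, for every $p\in I$. In that case $M_a\cap L_b=\cA(a,b)$. It is \emph{split} if the algebras of two intervals with disjoint closures generate their spatial tensor product. It has \emph{finite index} if
\begin{equation}\label{eq:mu}
\cA(I_1)\vee\cA(I_3)\subset\big(\cA(I_2)\vee\cA(I_4)\big)'
\end{equation}
is a subfactor of finite index, where $I_1,\dots,I_4$ are the consecutive components of the complement of four points.

The vacuum sector of a non-trivial irreducible coordinate free net satisfies Definition~\ref{def:net} \cite[\S\S1--2]{BDH15}; its algebras are infinite by \cite[\S4]{Hen17b}. Such nets are strongly additive and split by definition.

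We call a net \emph{chiral} if it is a non-trivial diffeomorphism covariant net in the classical sense, with positive energy and a unique cyclic vacuum vector. Chiral nets satisfy Definition~\ref{def:net} by \cite{GF93,FJ96}. They are split \cite{MTW18}, and their algebras are isomorphic to the hyperfinite $\mathrm{III}_1$ factor \cite{GF93,Haa87}. Those of finite index are strongly additive \cite{LX04}, and hence define coordinate free nets \cite[Prop.~4.9]{BDH15}.

\subsection{Fusion of solitons}\label{sec:fusion}

We describe fusion by localised endomorphisms, as in \cite{DHR71,LR95}. This subsection and the next do not use the covariance axiom.

Let $\rho$ be a non-zero soliton. By additivity, $\rho(L_a)$ commutes with the infinite factor $\rho(M_a)$. By \eqref{eq:unique}, we may therefore assume that $\rho$ acts on $H_0$ and is the identity on $L_a$. We then say that $\rho$ is \emph{localised in} $(a,\infty)$, and we write $\cT_a$ for the category of such solitons. For every $a$, it is equivalent to the category of non-zero solitons. We have $\cT_b\subset\cT_a$ for $a<b$.

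By Haag duality, the morphisms of $\cT_a$ lie in $M_a$, and each $\rho\in\cT_a$ gives an endomorphism of $M_c$ for every $c\le a$. From now on, $\rho(x)$ refers to this action of $\bigcup_cM_c$. By additivity, it determines both the soliton and its intertwiners.

For $\rho,\sigma\in\cT_a$, the composite $\rho\sigma$ is again in $\cT_a$. Indeed, given $b>a$, there are unitaries $v,w\in M_a$ such that $\sigma$ and $\rho$ act on $L_b$ by $\Ad(v)$ and $\Ad(w)$. On bounded subintervals of $(-\infty,b)$ we then have $\rho\sigma=\Ad(\rho(v)w)$, and this formula extends to $L_b$.

Thus $\cT_a$ is a strict tensor category, and this defines the tensor structure of $T_\cA$. The standard representation $\iota$ is the restriction functor $\cT_0\to\End(R)$. For coordinate free nets, where $H_0=L^2R$, these are the tensor structure and the functor of \cite{Hen17a}, by Section~\ref{sec:bim}.

In the same way, for $a>0$, the non-zero objects of $T_\cA^-$ form a category equivalent to $\cT_a^-$, whose objects act on $H_0$ and are the identity on $\cA((0,a)')$. Such an object preserves $R$ and every $\cA(0,b)$ with $b\ge a$. The morphisms of $\cT_a^-$ lie in $\cA(0,a)$. Finally, a non-zero object of $\Rep(\cA)$ can be localised in any bounded interval, and fusion is again composition.

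\subsection{The braiding}\label{sec:braiding}

\begin{lemma}\label{lem:commute}
Let $0<a<b$, and let $\sigma\in\End(R)$ fix $M_a$ pointwise and preserve $\cA(0,b)$. Then $\sigma\rho=\rho\sigma$ on $R$ for all $\rho\in\cT_a$.
\end{lemma}

\begin{proof}
If $\rho\in\cT_b$, both composites equal $\sigma$ on $\cA(0,b)$ and equal $\rho$ on $M_a$. These two algebras generate $R$. A general object of $\cT_a$ is $\Ad(v)\rho$ with $\rho\in\cT_b$ and $v\in M_a$, and $\sigma(v)=v$.
\end{proof}

Such a $\sigma$ also fixes the morphisms of $\cT_a$. It therefore defines an object $(\sigma,1)$, straight on $\cT_a$, of the commutant of the standard representation. Applied to $\sigma\in\cT_a^-$, this gives the canonical tensor functor $T_\cA^-\to T_\cA'$.

Suppose that $\sigma\in\cT_1$ satisfies the hypotheses of the lemma with $a=2$. Then $\sigma\rho=\rho\sigma$ as solitons for $\rho\in\cT_2$, by additivity, and so $(\sigma,1)\in Z(T_\cA)$. Applied to objects of $\Rep(\cA)$ localised in $(1,2)$, this gives the canonical tensor functor $\Rep(\cA)\to Z(T_\cA)$. It is braided: the braiding of $\Rep(\cA)$ is the natural isomorphism that equals $1$ whenever the first factor is localised to the left of the second (see \cite{FRS89}).

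\section{Solitons}\label{sec:solitons}

In this section, $\cA$ is an arbitrary conformal net. We start with a way of recognising solitons.

\begin{lemma}\label{lem:recognise}
Let $c<d<a$, and let $\rho\in\End(M_c)$ fix $\cA(c,a)$ pointwise and preserve $M_d$. Then $\rho$ is the restriction of an object of $\cT_a$.
\end{lemma}

\begin{proof}
For $e<c$, choose a diffeomorphism $\varphi:[e,\infty]\to[c,\infty]$ that is the identity on $[d,\infty]$. The endomorphism $\alpha_\varphi^{-1}\rho\,\alpha_\varphi$ of $M_e$ is the identity on $\cA(e,a)$ and agrees with $\rho$ on $M_d$. By additivity, these endomorphisms extend $\rho$ and are compatible as $e$ varies. We denote them all by $\rho$.

Given $b>a$, choose a diffeomorphism $\psi$ with compact support in $\R$ such that $\psi(b)=a$, and let $u:=U_\psi$. For $x\in\cA(e,b)$, the element $uxu^*\in\cA(\psi(e),a)$ is fixed by $\rho$. Hence $\rho(x)=\Ad(\rho(u)^*u)(x)$. This formula provides the action of $L_b$.
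\end{proof}

\subsection{The absorbing object}\label{sec:absorbing}

Let $a<b$. Let $\varphi:\R\to(-\infty,b)$ be a diffeomorphism that is the identity on $(-\infty,a]$ and extends to a diffeomorphism of closed arcs $[a,\infty]\to[a,b]$. The maps $\alpha_\varphi:\cA(I)\to\cA(\varphi I)$, for $I\not\ni\infty$, define a soliton $\omega\in\cT_a$. We call it an \emph{$(a,b)$-compression}. Note that
\begin{equation}\label{eq:range}
\omega(M_c)=\cA(c,b)\qquad(c\le a).
\end{equation}

\begin{lemma}\label{lem:omega}
Let $\omega$ be an $(a,b)$-compression.
\begin{enumerate}
\item[\rm(a)] The endomorphism algebra of the soliton $\omega$ is $M_b$, and $\rho\omega=\omega$ for all $\rho\in\cT_b$.
\item[\rm(b)] Let $c<a$. There is an isomorphism $\beta:L_b\to M_c$ with $\beta\omega=\id$ on $M_a$, and with the following property. For every $\rho\in\cT_a$, there is a unitary $v\in\Hom(\omega,\omega\rho)$ such that $\Ad(v)=\beta^{-1}\rho\beta$ on $L_b$.
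\end{enumerate}
\end{lemma}

\begin{proof}
(a) The algebras \eqref{eq:range} generate $L_b=M_b'$, and every $\rho\in\cT_b$ fixes them pointwise.

(b) Pick $d\in(c,a)$ and a diffeomorphism $\psi:[-\infty,b]\to[c,\infty]$ that agrees with $\varphi^{-1}$ on $[d,b]$. Then $\beta:=\alpha_\psi$ satisfies $\beta\omega=\id$ on $M_d$, and $\beta(L_a)=\cA(c,a)$.

The image of $\beta^{-1}\rho\beta\in\End(L_b)$ commutes with $M_b$. By \eqref{eq:unique}, this endomorphism equals $\Ad(v)$ for a unitary $v$ on $H_0$. It is the identity on $L_a$. For $x\in M_d$ we have $\rho(x)\in M_d$, and so
\[
v\,\omega(x)\,v^*=\beta^{-1}\rho(x)=\omega\rho(x).
\]
The solitons $\Ad(v)\omega$ and $\omega\rho$ thus agree on $L_a$ and on $M_d$. They are equal by additivity.
\end{proof}

In particular, $\rho\otimes\omega\cong\omega\cong\omega\otimes\rho$ for every non-zero soliton $\rho$. That is, $\omega$ is absorbing. Any two absorbing objects are isomorphic, and we write $\Omega$ for any compression. It is the object associated to a triangle in \cite[\S4.3]{Hen17a}.

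\subsection{Solitons as $N$-$N$-bimodules}

Fix a non-degenerate representation $F:T_\cA\to\Bim(N)$, with $N$ properly infinite. We first show that $F$ consists in extending endomorphisms from $R$ to a larger algebra, much like the induction of \cite{LR95}.

\begin{proposition}\label{prop:normal}
There is an embedding $R\subset N$ such that $F|_{\cT_0}$ is unitarily and monoidally isomorphic to a strict tensor functor $\cT_0\to\End(N)$ of the form
\[
\rho\mapsto\hat\rho,\qquad t\mapsto t,
\]
where each $\hat\rho$ is injective and satisfies $\hat\rho|_R=\rho$.
\end{proposition}

\begin{proof}
If $\rho\neq0$, then $F(\rho)\boxtimes F(\Omega)\cong F(\Omega)\cong F(\Omega)\boxtimes F(\rho)$, so the bimodule $F(\rho)$ is faithful. We may therefore view $F$ as a functor $\cT_{-1}\to\End(N)$ whose values are injective. Let $\mu_{\rho,\sigma}\in\Hom(F(\rho)F(\sigma),F(\rho\sigma))$ be its structure unitaries.

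Let $\omega$ be a $(-1,0)$-compression. Its endomorphism algebra is $R$, so $F$ gives a unital $*$-homomorphism $\pi:R\to N$. Every representation on a separable Hilbert space of a properly infinite von Neumann algebra with separable predual is normal (\cite{FF57}, \cite[Thm.~V.5.1]{Tak79}). So $\pi$ is normal. It is injective because $R$ is a factor.

For $\rho\in\cT_0$ we have $\rho\omega=\omega$. Put $u_\rho:=\mu_{\rho,\omega}$ and $\hat\rho:=\Ad(u_\rho)F(\rho)$. Let $x\in R$ and $t\in\Hom(\rho,\sigma)$. As endomorphisms of $\omega$, we have $\id_\rho\otimes x=\rho(x)$ and $t\otimes\id_\omega=t$. The naturality of $\mu$ in each variable, and its associativity for the triple $(\rho,\sigma,\omega)$, give
\[
u_\rho\,F(\rho)(\pi(x))=\pi(\rho(x))\,u_\rho,\qquad
u_\sigma F(t)=\pi(t)\,u_\rho,\qquad
u_{\rho\sigma}\,\mu_{\rho,\sigma}=u_\rho\,F(\rho)(u_\sigma).
\]
The unit axiom says that $u_{\id}$ is inverse to the unit isomorphism of $F$. Hence $u$ is a monoidal isomorphism from $F$ to the strict tensor functor $\rho\mapsto\hat\rho$, $t\mapsto\pi(t)$, and $\hat\rho\pi=\pi\rho$. Identify $R$ with $\pi(R)$.
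\end{proof}

We assume from now on that $F$ has this form. For $a>0$, let
\[
\cS_a:=\big\{\sigma\in\End(N)\ :\ \sigma|_{M_a}=\id,\ \ \sigma\hat\rho=\hat\rho\sigma\ \ \forall\rho\in\cT_a\big\}.
\]
By \eqref{eq:hb}, each $\sigma\in\cS_a$ defines an object $(\sigma,1)\in T_\cA'$ that is straight on $\cT_a$. In this way we regard $\cS_a$ as a full tensor subcategory of $T_\cA'$. We have $\cS_a\subset\cS_b$ for $a<b$.

\begin{lemma}\label{lem:S}
Every object of $T_\cA'$ with right support $1$ is unitarily isomorphic to an object of $\cS_a$. Every object of $T_\cA'$ is a direct summand of such an object.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:straight} with $C=\cT_0$, $C_0=\cT_a$, and $k$ a $(0,a)$-compression, using Lemma~\ref{lem:omega}(a). For the second claim, add a copy of the unit object.
\end{proof}

A compression is trivial on the left part of the line and has its image in a left half-line. The next result gives objects of the commutant with the mirror properties, even though $N$ itself carries no geometric structure.

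\begin{proposition}\label{prop:kappa}
For all $0\le c<a$, there exists an injective $\kappa\in\cS_a$ such that $\kappa(N)\subset M_c$.
\end{proposition}

\begin{proof}
Represent $N$ faithfully, with infinite multiplicity. By \eqref{eq:unique}, the restriction to $R$ is equivalent to the defining representation on $H_0$. So there is a faithful representation
\[
\lambda:N\to B(H_0)\qquad\text{with}\qquad\lambda|_R=\id.
\]
Pick $b>a$, an $(a,b)$-compression $\omega$, and $\beta:L_b\to M_c$ as in Lemma~\ref{lem:omega}(b). The elements of $M_b$ are endomorphisms of $\omega$, so they commute with $\hat\omega(N)$. Therefore $\lambda\hat\omega(N)\subset M_b'=L_b$, and we may define
\[
\kappa:\ N\xrightarrow{\ \lambda\hat\omega\ }L_b\xrightarrow{\ \beta\ }M_c\subset N.
\]
This map is injective. For $x\in M_a$, we have $\kappa(x)=\beta\omega(x)=x$.

Let $\rho\in\cT_a$, and let $v\in\Hom(\omega,\omega\rho)$ be as in Lemma~\ref{lem:omega}(b). Then $\hat\omega\hat\rho=\Ad(v)\hat\omega$, and $\lambda(v)=v$ because $v\in M_a$. Hence
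\[
\kappa\hat\rho=\beta\lambda\,\Ad(v)\,\hat\omega=\beta\,\Ad(v)\,\lambda\hat\omega=\rho\,\beta\lambda\hat\omega=\hat\rho\kappa.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:fixed}
For $a>0$, the set of elements of $N$ fixed by all $\sigma\in\cS_a$ is $M_a$.
\end{corollary}

\begin{proof}
The elements of $M_a$ are fixed by definition. Conversely, by Proposition~\ref{prop:kappa}, a fixed element $x=\kappa(x)$ lies in $M_c$ for every $c\in[0,a)$. Apply \eqref{eq:cap}.
\end{proof}

\subsection{The bicommutant}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
By Lemma~\ref{lem:S} and Remark~\ref{rem:dense}, $T_\cA''$ is the commutant of $\cS_2$, and $\cS_1$ meets every unitary isomorphism class of $\cS_2$. The canonical functor sends $\rho\in\cT_1$ to the object $(\hat\rho,1)$, straight on $\cS_1$.

By \eqref{eq:straightmor} and Corollary~\ref{cor:fixed}, a morphism $(\hat\rho_1,1)\to(\hat\rho_2,1)$ is an element $t\in M_1$ that intertwines $\hat\rho_1$ and $\hat\rho_2$. Such a $t$ intertwines the actions of $R$ and of $L_1$ in $\rho_1$ and $\rho_2$. By additivity, it is a morphism of solitons. The canonical functor is therefore fully faithful.

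Its essential image is then closed under direct summands, because $T_\cA$ is. Every object of $T_\cA''$ is a summand of one with right support $1$. It remains to show that every $(\tau,e)\in T_\cA''$ with $\tau\in\End(N)$ comes from a soliton.

By Proposition~\ref{prop:kappa}, there is a $k\in\cS_2$ with $k(N)\subset M_1$. It satisfies $\sigma k=k$ for all $\sigma\in\cS_1$. The elements of $\cA(0,1)$ commute with $k(N)$ and are fixed by $\cT_2$, so they are endomorphisms of $k$ in $\cS_2$. By Lemma~\ref{lem:straight}, with $C=\cS_2$ and $C_0=\cS_1$, we may assume that
\[
(\tau,e)\text{ is straight on }\cS_1\qquad\text{and}\qquad\tau|_{\cA(0,1)}=\id.
\]
For $0<c\le1$, the endomorphism $\tau$ commutes with all of $\cS_c\subset\cS_1$. By Corollary~\ref{cor:fixed}, it preserves $M_c$. Lemma~\ref{lem:recognise} now gives a soliton $\rho\in\cT_1$ that agrees with $\tau$ on $M_{1/2}$.

Finally, use Proposition~\ref{prop:kappa} again to pick an injective $\kappa\in\cS_1$ with $\kappa(N)\subset M_{1/2}$. Then
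\[
\kappa\tau=\tau\kappa=\hat\rho\kappa=\kappa\hat\rho.
\]
So $\tau=\hat\rho$, and $(\tau,e)=(\hat\rho,1)$.
\end{proof}

\subsection{The commutant}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
Take an injective $\kappa\in\cS_1$ with image in $R$. It fixes $M_1$ pointwise and satisfies $\kappa\hat\rho=\rho\kappa$ for $\rho\in\cT_1$. Replacing $N$ by $\kappa(N)$, we may assume that $M_1\subset N\subset R$, and that $\cT_1$ acts on $N$ by restriction.

Let $\omega$ be a $(1,2)$-compression, and set $D:=\omega(N)\subset N\cap\cA(0,2)$. Then $N_D\subset N$. Every $(1,b)$-compression is isomorphic to $\omega$, hence of the form $\Ad(v)\omega$ with $v\in M_1$. It therefore maps $N$ into $N_D$.

Let $\varphi_t$ be the flow of a vector field on $S^1$ that is supported near $\infty$ and moves $\infty$ into $(1,\infty)$. For $t>0$, the map $\Ad(U_{\varphi_t})$ agrees on $R$ with a $(1,\varphi_t(\infty))$-compression. Each $x\in N$ is thus the weak limit, as $t\to0$, of the elements $U_{\varphi_t}xU_{\varphi_t}^*\in N_D$. So $N=N_D$.
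\end{proof}

Part (iii) of Theorem~\ref{thm:A} is contained in the following statement.

\begin{proposition}\label{prop:full}
Let $\cA$ be strongly additive and let $F=F_D$. Then $T_\cA'\to\Bim(N_D)$ is fully faithful. Its essential image consists of the direct summands of those endomorphisms of $N_D$ that fix $M_2$ pointwise.
\end{proposition}

\begin{proof}
Write $N=N_D$. Every object of $\cT_1$ is $\Ad(v)\rho$ with $v\in M_1$ and $\rho\in\cT_2$, so $\cT_1$ acts on $N$ by restriction. For $a>1$, the definition of $\cS_a$ and the proof of Lemma~\ref{lem:S} apply, with $\cT_1$ in place of $\cT_0$.

An intertwiner between two objects of $\cS_2$ commutes with $M_2$. It therefore lies in $R\cap L_2=\cA(0,2)$, and is fixed by $\cT_2$. By \eqref{eq:straightmor}, it is a morphism in $T_\cA'$. Full faithfulness follows by passing to summands.

Now let $\sigma\in\End(N)$ fix $M_2$ pointwise. It preserves $N\cap M_3'=N\cap\cA(0,3)$. This algebra contains $D$ and $\cA(1,3)$, so together with $M_2$ it generates $N$. For $\rho\in\cT_3$, both $\sigma\rho$ and $\rho\sigma$ equal $\sigma$ on $N\cap\cA(0,3)$, and both equal $\rho$ on $M_2$. Hence $\sigma\in\cS_3$. The description of the image now follows from Lemma~\ref{lem:S}.
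\end{proof}

We pause for an application to a non-standard representation. For nets of finite index, the last assertion below is also covered by the results of \cite{HP17} on fusion categories.

\begin{corollary}\label{cor:fold}
Let $\cB$ be a non-trivial irreducible coordinate free net, and let $\cA(I):=\cB(I)\bt\cB(-I)$. Let $\Rep(\cB)$ act on $\cB(-3,3)$ by endomorphisms localised in $(-2,2)$. Then $\Rep(\cB)'\cong T_\cA$, and $\Rep(\cB)\to\Rep(\cB)''$ is an equivalence.
\end{corollary}

\begin{proof}
The net $\cA$ is strongly additive. Let $K:=(0,1)'$, and choose an orientation preserving diffeomorphism $\varphi:\bar K\to[1,4]$ with $\varphi(2)=2$ and $\varphi(\infty)=3$. By the split property, $\varphi$ and its mirror image give an isomorphism $\cA(K)\to\cB(1,4)\vee\cB(-4,-1)$. By \eqref{eq:unique}, we can identify the vacuum Hilbert spaces of $\cA$ and $\cB$ so that this isomorphism becomes the identity.

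The algebra $D:=\cB(-2,2)$ then commutes with $\cA((0,2)')$, so $D\subset\cA(0,2)$. Moreover,
\[
N_D=\cB(-3,3),\qquad M_2=\cB(-3,-2)\vee\cB(2,3).
\]
By the gluing lemma for representations \cite[Lem.~1.9]{BDH15}, the endomorphisms of $N_D$ that fix $M_2$ pointwise are exactly the representations of $\cB$ localised in $(-2,2)$. By strong additivity, the intertwiners are also the same. So $T_\cA'\cong\Rep(\cB)$ by Proposition~\ref{prop:full}, and both claims follow from Theorem~\ref{thm:A}(i).
\end{proof}

\subsection{The Drinfel'd center}

\begin{proof}[Proof of Theorem~\ref{thm:A}(iv)]
Let $F=\iota$, so that $N=R$ and $\hat\rho=\rho|_R$. Every $\sigma\in\cS_2$ commutes with the $(2,b)$-compressions. By \eqref{eq:range}, it preserves $\cA(0,b)$ for all $b>2$. The mirror image of Lemma~\ref{lem:recognise} under $x\mapsto1/x$ shows that $\sigma$ comes from an object of $\cT_2^-$.

A morphism of $\cS_2$ is fixed by the same compressions, so it lies in $\bigcap_{b>2}\cA(0,b)=\cA(0,2)$. It then intertwines the actions of $R$ and of $\cA((0,2)')$. By additivity, it is a morphism of $\cT_2^-$. Together with Lemma~\ref{lem:S}, this shows that $T_\cA^-\to T_\cA'$ is an equivalence.

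Next, let $(\sigma,e)\in Z(T_\cA)$ with $\sigma\in\cT_1$. Apply Lemma~\ref{lem:straight} with $C=\cT_1$, $C_0=\cT_2$, and $k$ a $(1,2)$-compression. The unitary $e_k$ lies in $M_1$, so the resulting isomorphism takes place in $Z(T_\cA)$. We may thus assume that $(\sigma,e)$ is straight on $\cT_2$, and that $\sigma$ fixes $M_2$ pointwise. Since $\sigma$ commutes with the $(2,b)$-compressions, it preserves $\cA(c,b)$ for all $c\le1$ and $b>2$.

We extend $\sigma$ to the intervals $J\ni\infty$. Choose $K=(c,b)$ as above, large enough to contain the closures of $J'$ and $(1,2)$. Choose a diffeomorphism $\chi$ supported in $K$ with $\chi(J')=(1,2)$. Put $u:=U_\chi$ and
\[
\sigma_J:=\Ad(\sigma(u)^*u)|_{\cA(J)}.
\]
If $I\subset J$ is bounded and $x\in\cA(I)$, then $\sigma$ fixes $uxu^*$, so $\sigma_J(x)=\sigma(x)$. Also, $\sigma_J$ is the identity on $\cA(K')$, because $u$ and $\sigma(u)$ lie in $\cA(K)$. By additivity, these two properties imply that the $\sigma_J$ are compatible with one another and with $\sigma$. They define an object of $\Rep(\cA)$, localised in $(1,2)$, whose image is $(\sigma,e)$.

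Finally, a morphism in $Z(T_\cA)$ between two such objects is an element of $M_1$ fixed by all $(2,b)$-compressions. By \eqref{eq:range} and \eqref{eq:cap}, it lies in $\cA(1,2)$. It therefore also intertwines the actions of $\cA((1,2)')$, and is a morphism in $\Rep(\cA)$ by additivity.
\end{proof}

\section{The role of the hypotheses}

\subsection{Automatic non-degeneracy}

We now prove Theorem~\ref{thm:B}. The plan is to write $\Omega$ as a fusion of three solitons, each of which has a faithful image in every representation. In this subsection we use bimodules and Connes fusion.

Let $\psi$ be a state on $\Mat_3(\mathbb C)$ with density matrix $\mathrm{diag}(\psi_1,\psi_2,\psi_3)$, where $\log(\psi_2/\psi_1)$ and $\log(\psi_3/\psi_1)$ are rationally independent. Then $R_\infty:=\bigotimes_{n\in\N}(\Mat_3,\psi)$ is the hyperfinite $\mathrm{III}_1$ factor.

\begin{lemma}\label{lem:coarse}
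Let $Q=R_\infty$. Every dagger tensor functor $G:\Bim(Q)\to\Bim(N)$ sends non-zero bimodules to faithful bimodules.
\end{lemma}

\begin{proof}
Let $C:=L^2Q\otimes L^2Q$ be the coarse bimodule. Since $Q\bt Q^\op$ is a type III factor, $C$ is the only non-zero bimodule, up to isomorphism, whose two actions extend to $Q\bt Q^\op$. Hence $Y\boxtimes C\cong C\cong C\boxtimes Y$ for all $Y\ne0$. It is therefore enough to show that $G(C)$ is faithful.

Fix an uncountable family of infinite subsets $E\subset\N$ with pairwise finite intersections. Let $\theta_E$ be an isomorphism of $Q$ onto the subfactor formed by the tensor factors indexed by $E$, and let $Y_E:={}_{\theta_E}L^2Q$. Then $Y_E\boxtimes\overline{Y_{E'}}$ is $L^2Q$, with actions twisted by $\theta_E$ and $\theta_{E'}$. For $E=E'$, it contains the unit bimodule. For $E\neq E'$, the two actions share only a finite dimensional tensor factor, so it is isomorphic to $C$.

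Suppose that $zG(C)=0$ for a non-zero central projection $z\in N$. Put
\[
p_E:=r\big(zG(Y_E)\big),\qquad q_E:=l\big(G(\overline{Y_E})\big).
\]
By \eqref{eq:supports}, $p_Eq_E\ne0$, while $p_Eq_{E'}=0$ for $E\ne E'$. The $p_Eq_E$ are then uncountably many non-zero orthogonal projections, which contradicts separability. So $l(G(C))=1$. The same argument, with $z$ acting on the right of $G(\overline{Y_E})$, gives $r(G(C))=1$.
\end{proof}

The next lemma is the central sequence argument of McDuff and Araki \cite{McD70,Ara70}, with dilations used to control the position of the tensor factor.

\begin{lemma}\label{lem:split}
If $\cA$ is chiral, then $R=P\bt Q$ with $\cA(0,1)\subset P$ and $Q\cong R_\infty$.
\end{lemma}

\begin{proof}
Let $\phi$ be the vacuum state on $R$. For a unital embedding $j:\Mat_3\to R$, let
\[
E_j(x):=\sum_{k,l}\psi_k\,j(e_{lk})\,x\,j(e_{kl}),\qquad\delta(j):=\|\phi E_j-\phi\|.
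\]
The map $E_j$ is the conditional expectation $\psi\otimes\id$ onto the relative commutant of $j(\Mat_3)$.

Choose an isomorphism $R\cong R_\infty$. Along the sequence of its tensor factors, $\|\chi E_j-\chi\|\to0$ for every $\chi\in R_*$, since this quantity is eventually zero for a dense set of $\chi$. So $\inf\delta=0$. The function $\delta$ is continuous for the strong topology. Every $j$ is conjugate, by a unitary of $R$, to an embedding into $\cA(1,2)$. By Kaplansky density, that unitary is a strong limit of unitaries in $\bigcup_m\cA(1/m,m)$. So the infimum is still zero over embeddings into the algebras $\cA(1/m,m)$.

Dilations preserve $\phi$, and hence $\delta$. We can therefore find disjoint bounded intervals $I_n\subset(n,\infty)$, $n\ge1$, and embeddings $j_n:\Mat_3\to\cA(I_n)$ with $\delta(j_n)\le2^{-n}$. Let $B_n$ be the image of $j_n$, and put
\[
Q:=\bigvee_n B_n\subset M_1,\qquad P:=Q'\cap R\supset\cA(0,1).
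\]

The expectations $E_n:=E_{j_n}$ commute with each other. The functionals $\chi=\phi(a\,\cdot\,b)$ with $a,b\in\bigcup_t\cA(0,t)$ span a dense subspace of $R_*$. Each of them satisfies $\|\chi E_n-\chi\|\le2^{-n}\|a\|\|b\|$ for large $n$. It follows that
\[
\Phi_m:=\lim_{n\to\infty}E_mE_{m+1}\cdots E_n
\]
exists pointwise in norm on $R_*$, and that $\Phi_m\to\id$ in the same sense. The map $\Phi_m$ is a normal conditional expectation onto
\[
\Big(\bigvee_{n\ge m}B_n\Big)'\cap R=B_1\vee\dots\vee B_{m-1}\vee P.
\]
Hence $R=P\vee Q$. On the algebraic tensor product of $P$ and the $B_n$, the normal state $\phi\Phi_1$ equals $\phi|_P\otimes\psi\otimes\psi\otimes\cdots$. Its GNS representation is faithful because $R$ is a factor, and it identifies $R$ with $P\bt R_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \cite[\S4.1]{Hen17a}, $\iota$ identifies $T_\cA$ with a full subcategory of $\Bim(R)$, closed under conjugation. Viewing the right action of $R$ as an action of $L_0$, it consists of the bimodules on which the actions of $\cA(0,1)$ and $\cA(-1,0)$ extend to $\cA(-1,1)$. In particular:
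\begin{itemize}
\item[$(*)$] An $R$-$R$-bimodule that is isomorphic to $L^2R$ as an $\cA(0,1)$-$\cA(0,1)$-bimodule is a soliton.
\end{itemize}
Write $R=P\bt Q$ as in Lemma~\ref{lem:split}. By $(*)$, the assignment $Y\mapsto L^2P\otimes Y$ is a dagger tensor functor $\Bim(Q)\to T_\cA$.

Choose an isomorphism $Q\bt R\to Q$, and let $\Theta:R\bt R\to R$ be its tensor product with $\id_P$. The endomorphism $\theta(x):=\Theta(x\otimes1)$ of $R$ has the form $\id_P\otimes\theta_0$. So $X:={}_\theta L^2R$ and its conjugate $\overline X$ come from $\Bim(Q)$. By Lemma~\ref{lem:coarse}, $F(X)$ and $F(\overline X)$ are faithful, for any representation $F$.

Let $\omega$ be a $(1,2)$-compression, and consider the intervals
\[
I_1=(0,2),\qquad I_2=(2,3),\qquad I_3=(3,\infty),\qquad I_4=(-\infty,0).
\]
Identify $R$ with $\cA(I_1)$ by $\omega$, and $R^\op$ with $\cA(I_4)$ by the right action on $H_0=L^2R$. Choose any isomorphisms $R\cong\cA(I_3)$ and $R^\op\cong\cA(I_2)$. By the split property, $H_0$ becomes a bimodule over $R\bt R$, with left action through $\cA(I_1)\bt\cA(I_3)$ and right action through $\cA(I_4)\bt\cA(I_2)$. Use $\Theta$ to turn it into an $R$-$R$-bimodule $S$.

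Both $\theta$ and $\omega$ fix $\cA(0,1)$ pointwise, so $S$ is a soliton by $(*)$. Since \eqref{eq:mu} has finite index, $S$ is dualisable: both $S\boxtimes\overline S$ and $\overline S\boxtimes S$ contain the unit. It follows that $F(S)$ is faithful.

Twisting both actions on $S$ by $\theta$ amounts to forgetting the actions of $\cA(I_3)$ and $\cA(I_2)$. Thus
\[
X\boxtimes S\boxtimes\overline X\;\cong\;{}_\omega L^2R\;=\;\Omega.
\]
So $F(\Omega)$ is a fusion of three faithful bimodules, and is faithful.
\end{proof}

\subsection{A M\"obius covariant counterexample}

Our example is an infinite tensor product of the derivatives of the $U(1)$-current. These nets, and their non-covariant sectors, were studied by Guido, Longo and Wiesbrock \cite{GLW98}. Infinite tensor products were used to violate diffeomorphism covariance in \cite{CW05}.

The $U(1)$-current net is generated by Weyl unitaries $W(f)$, $f\in C_c^\infty(\R,\R)$, normalised so that
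\[
W(h)W(f)W(h)^*=e^{i\int h'f}\,W(f).
\]
The map $W$ is strongly continuous for the one-particle norm, whose square is a constant times $\int|p||\hat f(p)|^2dp$. For $n\ge1$, consider the net on $\R$ that assigns to $I$ the algebra generated by the $W(f^{(n)})$, $f\in C_c^\infty(I,\R)$. By \cite[\S\S1--2]{GLW98}, it extends to a M\"obius covariant net on $S^1$, namely the second quantisation of the representation of lowest weight $n+1$. Its half-line algebras are the same as those of the $U(1)$-current.

Let $\cB$ be the second quantisation net of the direct sum of these representations, over all $n\ge1$. We write $W_n$ for the Weyl unitaries of the $n$-th summand. The one-particle trace of $e^{-sL_0}$ is $\sum_{n\ge1}\sum_{m>n}e^{-sm}$, which is finite for all $s>0$. (Here $L_0$ is the conformal Hamiltonian.) So $e^{-sL_0}$ is of trace class on Fock space, and $\cB$ is split \cite{BDL07}.

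The net $\cB$ satisfies Haag duality and additivity \cite{GF93,FJ96}, so Sections~\ref{sec:fusion} and~\ref{sec:braiding} apply. From now on $L_a$, $M_a$, $R$ and $\cT_a$ refer to $\cB$. The algebra of a half-line contains $W_n(f)$ for every $n$ and every $f$ supported in that half-line.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose $g\in C_c^\infty(1,2)$ with $g\ge0$ and $\int g=1$. Let $u\in M_1\cap L_2$ be the Weyl unitary of the vector $(2^{-n}g)_{n\ge1}$. The soliton $\sigma:=\Ad(u)\in\cT_1$ fixes $M_2$ pointwise. It multiplies each Weyl unitary by a phase, so it preserves all local algebras. By Section~\ref{sec:braiding}, we get an object $(\sigma,1)\in Z(T_\cB)$, straight on $\cT_2$.

We claim that its image in $T_\cB'$ admits no non-zero morphism to any object coming from $T_\cB^-$. This proves both assertions, since $\Rep(\cB)\to Z(T_\cB)\to T_\cB'$ factors through $T_\cB^-$.

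Let $p_n(x):=c_nx^n$, where $c_n>0$ is determined by $2^{-n}\int p_n'g=\pi$. On $(1,2)$ we have $p_n'\ge c_n$, so $c_n\le2^n\pi$. Let $\eta$ be a smooth function equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$. Define $\rho_n$ on half-lines by
\[
\rho_n:=\Ad\,W_n(h),\qquad\text{with } h\in C_c^\infty(\R,\R) \text{ equal to }
\begin{cases}\eta\,p_n\text{ on }(c,\infty)&\text{for }M_c,\\ (\eta-1)\,p_n\text{ on }(-\infty,b)&\text{for }L_b.\end{cases}
\]
The two prescriptions agree on bounded intervals, because $\int p_n'f^{(n)}=0$ for every test function $f$. So $\rho_n$ is a soliton, and it lies in $\cT_3\subset\cT_2$. By the choice of $c_n$, its action on $R$ satisfies $\rho_n(u)=-u$.

Every non-zero object of $T_\cB^-$ is isomorphic to some $\tau\in\cT^-_{1/16}$. Let $v:(\sigma,1)\to(\tau,1)$ be a morphism in $T_\cB'$, and put $w:=vu\in R$. By \eqref{eq:straightmor} we have $\rho_n(v)=v$, and so
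\begin{equation}\label{eq:sign}
\rho_n(w)=-w\qquad\text{for all }n.
\end{equation}
Moreover, $wx=\tau(x)w$ for $x\in R$. Hence $w$ commutes with $M_{1/16}$, as well as with $R'=\cB(-\infty,0)$.

Let $\chi$ be a smooth function supported in $[-\frac14,\frac14]$ and equal to $1$ on $[-\frac18,\frac18]$. Let $h$ be the function used to define $\rho_n$ on $M_{-1}$. Then $h-\chi p_n$ vanishes on $[-\frac18,\frac18]$, so $W_n(h-\chi p_n)$ lies in $\cB(-\infty,0)\vee M_{1/16}$ and commutes with $w$. Therefore
\[
\rho_n(w)=W_n(\chi p_n)\,w\,W_n(\chi p_n)^*.
\]
The functions $\chi p_n$ have a common compact support, and their $C^1$-norms are $O(n2^{-n})$. Their one-particle norms thus tend to zero, and $\rho_n(w)\to w$ strongly. By \eqref{eq:sign}, $w=0$, and so $v=0$.
\end{proof}

\end{document}
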